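\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,cite}
\usepackage[mathscr]{euscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\mf}[1]{{\mathfrak #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\ms}[1]{{\mathscr #1}}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\q}{\mathsf{q}}
\newcommand{\Pst}{\ms P_{\rm stat}}
\newcommand{\Sac}{\ms S_{m,{\rm ac}}}

\title[A direct proof of concurrent large deviations]{A direct proof of the
concurrent Donsker-Varadhan and hydrodynamical large deviations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We revisit the large deviations principle of Bertini, Gabrielli and Landim
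for the empirical process of the density and current in the weakly
asymmetric exclusion process on the $d$-dimensional torus. We give a short
proof, based on cutting time into windows of fixed length. Its only input
from the theory of hydrodynamic limits is the super-exponential estimate for
the symmetric exclusion process. The argument covers at once every way in
which the time interval and the number of particles diverge, and it needs no
structural assumption on the external field.
\end{abstract}

\keywords{Exclusion processes, Large deviations, Empirical process,
Empirical current}
\subjclass[2020]{Primary 60K35, 60F10; Secondary 82C22}

\maketitle

\section{Introduction}

On the diffusive scale, the weakly asymmetric exclusion process with
external field $E$ is described by a density $\rho$ and a current $j$ which
solve
\begin{equation*}
\partial_t\rho+\nabla\cdot j=0\,,\qquad j=-\nabla\rho+\sigma(\rho)E\,,
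\qquad \sigma(\rho)=\rho(1-\rho)\,.
\end{equation*}
On a lattice with $N^d$ sites, another solution of the continuity equation
is observed during the interval $[0,T]$ with probability of order
$\exp\{-N^dA_T\}$, where
\begin{equation*}
A_T(\rho,j)=\int_0^T\!dt\int\!dx\,
\frac{|j+\nabla\rho-\sigma(\rho)E|^2}{4\,\sigma(\rho)}\;,
\end{equation*}
see \cite{kov,kl,blm,bdgjl}. When $T$ is large, the cheapest way to sustain
an atypical average current may depend on time \cite{bd,mft}. It is then
natural to study the statistics of the whole trajectory, that is, the
empirical process of Donsker and Varadhan \cite{dv}.

Bertini, Gabrielli and Landim \cite{bgl} proved that the empirical process
of the pair density-current satisfies a large deviations principle with
speed $TN^d$. The rate of a stationary law $P$ is $E_P[A_1]$. Their theorem
concerns the two iterated limits in $N$ and $T$. Its lower bound assumes
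that $E$ is orthogonally decomposable, namely the sum of a gradient and of a
divergence free field pointwise orthogonal to it.

Their proof, the only one we know of, treats the two orders separately. It
starts from the Donsker-Varadhan theorem in one case and from the
hydrodynamical large deviations principle in the other, and establishes a
$\Gamma$-convergence theorem for each of the two rate functions. The
recovery sequences rely on the ergodic decomposition, on an approximation by
periodic paths, on a bound for the quasi-potential, and on the uniqueness of
periodic solutions of the driven equation, obtained by coupling diffusions.
In a companion paper on diffusions \cite{bgl2}, the same authors remark that
a simultaneous limit seems to be out of reach of this approach.

The purpose of this article is to prove the theorem by one argument which
uses none of these ingredients. We obtain it for $N$ and $T$ diverging in an
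arbitrary manner and for every $C^1$ field $E$. The proof rests on three
observations.

First, an exponential estimate on one time window which is uniform in the
initial configuration passes, by the Markov property, to any number of
windows with the same error per unit of time. Since the rate function is an
integral, the upper bound only requires the \emph{mean} of the empirical
process under a conditioned law, and deterministic test fields suffice to
control this mean. The bound on $\nabla\rho$ then follows from the heat
equation, with no microscopic energy estimate.

Second, the lower bound needs neither ergodic nor periodic approximations.
We draw finitely many paths from a smoothed version of $P$, and ask the
system to follow them in turn, each for a long fixed time. At the start of
each window an explicit field brings the system to the next path at a
bounded cost. This field first cancels $E$, which is why the structure of
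$E$ plays no role.

Third, the estimate behind the upper bound also provides the law of large
numbers needed in the lower bound and, together with the latter, the
goodness of the rate function.

Most of the individual tools are known. Exponential martingales and the
change of field come from Kipnis, Olla and Varadhan \cite{kov}, and from
\cite{bdgjl} for the current. The decomposition in time blocks goes back to
\cite{dv}. Passing to the limit in laws of bounded entropy is the weak
convergence method, see \cite{de,mar}. From \cite{bgl} we take the Fourier
expansion in the proof of tightness, the use of maxima over finitely many
test fields, and the mollification of stationary laws. The hyperbolic cosine
of a Hilbert norm is used as in \cite{pin}, and the entropy dissipation in
Lemma~\ref{l:action} is a standard computation, see e.g.\ \cite{fg}. Joining
two profiles by relaxation and interpolation is an idea of \cite{bdgjl}.
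Simultaneous small noise and long time limits for occupation measures were
obtained by Budhiraja and Zoubouloglou \cite{bz} for diffusions, and by
Budhiraja and Cerrai \cite{bc} for stochastic evolution equations. Their
controls travel between finitely many points, much as ours travel between
finitely many paths.

\section{Notation and Results}

\subsection*{Microscopic dynamics}
Let $\bb T^d$ be the unit torus and, for $N\ge3$, let $\bb T^d_N$ be its
sublattice of mesh $1/N$. We write $\bb B_N$ for the set of oriented
nearest-neighbor bonds, $\mf e_i=e_i/N$ for the lattice steps,
$\Sigma_N=\{0,1\}^{\bb T^d_N}$, and $\Sigma_{N,K}$ for the configurations
with $K$ particles. For a vector field $F$ and $(x,y)\in\bb B_N$, let
$F_N(x,y)$ be the line integral of $F$ from $x$ to $y$.

Given $F\in C^1([0,L]\times\bb T^d;\bb R^d)$, let $\bb P^F_\eta$ be the law
of the Markov chain started from $\eta\in\Sigma_N$ in which a particle jumps
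from $x$ to $y$ at rate
\begin{equation*}
c^F_{x,y}(t,\eta)=N^2\,\eta_x(1-\eta_y)\,e^{F_N(t,x,y)/2}\,,
\qquad (x,y)\in\bb B_N\,.
\end{equation*}
The corresponding expectation is $\bb E^F_\eta$. The weakly asymmetric
exclusion process is the chain $\bb P^E_\eta$, defined for all $t\ge0$,
associated to a time independent field $E\in C^1(\bb T^d;\bb R^d)$.
Throughout the article we fix $E$, $m\in(0,1)$, $p>(d+2)/2$, and a sequence
$K_N$ with $K_N/N^d\to m$.

\subsection*{Empirical density and current}
Let $\ms N^{x,y}_t$ be the number of jumps from $x$ to $y$ up to time $t$.
The empirical density and the integrated empirical current are
\begin{equation*}
\pi_N(t)=\frac1{N^d}\sum_{x\in\bb T^d_N}\eta_x(t)\,\delta_x\,,\qquad
\<J_N(t),H\>=\frac1{N^d}\sum_{(x,y)\in\bb B_N}\ms N^{x,y}_t\,H_N(x,y)\,,
\end{equation*}
and we set $X_N=(\pi_N,J_N)$. Denote by $\mc M_+$ the compact space of
positive measures on $\bb T^d$ of mass at most one, and by $\mc H^d_r$ the
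Sobolev space of vector fields with norm
$\|f\|_r=\|(1-\Delta)^{r/2}f\|_{L^2}$. The weak topology of $\mc M_+$ is
induced by the norm $\|\cdot\|_{-p-1}$. We may thus metrize
$\ms M=\mc M_+\times\mc H^d_{-p}$ by
\begin{equation*}
|(\pi,J)-(\pi',J')|=\|\pi-\pi'\|_{-p-1}+\|J-J'\|_{-p}\,.
\end{equation*}

Let $\ms S$ be the space of c\`adl\`ag paths $X=(\pi,J)\colon\bb R\to\ms M$
which satisfy the continuity equation
\begin{equation}\label{ce}
\pi(t)-\pi(s)+\nabla\cdot[J(t)-J(s)]=0\,,\qquad s<t\,.
\end{equation}
For c\`adl\`ag paths this is equivalent to the integrated form adopted in
\cite{bgl}. The path $X_N$ satisfies \eqref{ce} on $\bb R_+$. Let
$\ms X_L$ be the analogous space of paths on $[0,L]$ with $J(0)=0$. A
function on $\ms X_L$ is evaluated at a longer path by restriction.

Both spaces are Polish for the Skorohod topology. We use only the following
standard facts, see \cite{wh} and \cite[Ch.~3]{ek}. They hold equally for
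the product of the Skorohod topologies of the two components.
\begin{itemize}
\item[(S1)] The topology of $\ms S$ is induced by a distance
$\mathsf d\le1$ such that, for each $\delta>0$, there is $r>0$ with
$\mathsf d(X,Y)\le\delta+\sup_{|t|\le r}|X(t)-Y(t)|$ for all $X,Y$.
\item[(S2)] Convergence to a continuous path is uniform on bounded
intervals.
\item[(S3)] A sequence of laws $\mu_n$ is tight, with limit points
concentrated on continuous paths, if and only if the following holds on each
bounded interval. The path stays in a compact subset of $\ms M$ with
probability arbitrarily close to one for $n$ large, and its modulus of
continuity vanishes in probability when first $n\to\infty$ and then the mesh
tends to zero. We call such a sequence \emph{$C$-tight}.
\end{itemize}

\subsection*{Empirical process}
Time translations act on $\ms S$ by
\begin{equation*}
(\theta_tX)(s)=\big(\pi(t+s)\,,\,J(t+s)-J(t)\big)\,.
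\end{equation*}
Let $\Pst$ be the set of probabilities on $\ms S$ which are invariant under
all $\theta_t$, with the topology of weak convergence. For probabilities on
$\ms S$, this topology is induced by the distance
$\mathsf D(P,P')=\sup_f|E_P[f]-E_{P'}[f]|$, where $f$ runs over the
$1$-Lipschitz functions for $\mathsf d$ \cite[Thm.~11.3.3]{du}.

The periodization $X_N^T\in\ms S$ coincides with $X_N$ on $[0,T)$ and
satisfies $\theta_TX_N^T=X^T_N$. To define it one has to choose the jump of
the current at time $T$ in accordance with \eqref{ce}. A specific choice is
made in \cite{bgl}; any measurable one will do here. The empirical process
is
\begin{equation*}
\mf R_{T,N}=\frac1T\int_0^T\delta_{\theta_tX_N^T}\,dt\;\in\;\Pst\,.
\end{equation*}

\subsection*{Large deviations asymptotic}
For $a\in[0,1]$ and $v\in\bb R^d$ let
\begin{equation*}
\q(a,v)=\frac{|v|^2}{\sigma(a)}=\sup_{b\in\bb R^d}
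\big\{2\,b\cdot v-\sigma(a)|b|^2\big\}\,,
\end{equation*}
with $0/0=0$. As $\sigma$ is concave, $\q$ is jointly convex and lower
semicontinuous. Moreover, $\q(a,v)\ge4|v|^2$.

Let $\Sac$ be the set of continuous paths in $\ms S$ such that
$\pi(t)=\rho(t,x)\,dx$ with $0\le\rho\le1$ and $\int\rho(t,x)\,dx=m$,
$J(t)=\int_0^tj(s)\,ds$, and $\q(\rho,\nabla\rho)$, $\q(\rho,j)$ are locally
integrable on $\bb R\times\bb T^d$. For such a path we always write
$g=j+\nabla\rho$ and define
\begin{equation*}
A_L(X)=\frac14\int_0^L\!dt\int\!dx\;\q\big(\rho\,,\,g-\sigma(\rho)E\big)\,.
\end{equation*}
We set $A_L=+\infty$ outside $\Sac$. The rate function is
\begin{equation*}
I_m(P)=E_P[A_1]=\frac1L\,E_P[A_L]\,,\qquad P\in\Pst\,.
\end{equation*}
The triangle inequality gives, on $\Sac$,
\begin{equation}\label{gb}
\int_0^L\!dt\int\!dx\;\q(\rho,g)\le8A_L(X)+L\,\|E\|^2_\infty\,.
\end{equation}

Below, $\limsup_{N,T\to\infty}$ means $\lim_k\sup_{N,T\ge k}$, and
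$\liminf_{N,T\to\infty}$ means $\lim_k\inf_{N,T\ge k}$.

\begin{theorem}\label{main}
For every closed set $\ms F\subset\Pst$ and every open set
$\ms G\subset\Pst$,
\begin{align}
\label{ub}
\limsup_{N,T\to\infty}\;\max_{\eta\in\Sigma_{N,K_N}}\frac1{TN^d}
\log\bb P^E_\eta\big[\mf R_{T,N}\in\ms F\big]&\le-\inf_{\ms F}I_m\,,\\
\label{lb}
\liminf_{N,T\to\infty}\;\min_{\eta\in\Sigma_{N,K_N}}\frac1{TN^d}
\log\bb P^E_\eta\big[\mf R_{T,N}\in\ms G\big]&\ge-\inf_{\ms G}I_m\,.
\end{align}
The functional $I_m$ is affine and has compact level sets.
\end{theorem}

Iterated limits, in either order, lie between the joint lower and upper
limits. Hence Theorem~\ref{main} contains the main theorem of \cite{bgl},
which is Theorem~2.1 in the arXiv version.

\section{Asymptotics on a bounded time window}\label{s:win}

In this section $L>0$ and $F\in C^1([0,L]\times\bb T^d;\bb R^d)$ are fixed,
and $\iint$ denotes the integral over $[0,L]\times\bb T^d$. For a Borel
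function $\Phi$ on $\ms X_L$ let
\begin{equation*}
\Lambda(\Phi)=\limsup_{N\to\infty}\frac1{N^d}\log\,\max_{\eta\in\Sigma_N}
\bb E^F_\eta\big[e^{N^d\Phi(X_N)}\big]\,.
\end{equation*}
The functional $\Lambda$ is increasing and
$\Lambda(\Phi\vee\Phi')=\Lambda(\Phi)\vee\Lambda(\Phi')$.

Let $\ms Y_L\subset\ms X_L$ be the closed set of continuous paths such that
each $\pi(t)$ has mass $m$ and a density $0\le\rho(t,\cdot)\le1$. For
$X\in\ms Y_L$ and $H\in C^\infty_c((0,L)\times\bb T^d;\bb R^d)$ set
\begin{equation}\label{phi}
\Phi_H(X)=-\int_0^L\!\big\{\<J,\partial_tH\>+\<\pi,\nabla\cdot H\>\big\}\,dt
-\iint\sigma(\rho)\,H\cdot(F+H)\,,
\end{equation}
and $B^F_L=\sup_H\Phi_H\ge0$. The supremum may be restricted to a sequence
$H_1=0,H_2,\dots$ which is dense for the $C^r$ norm, $r>p+1$. Both bounds in
Theorem~\ref{main} rely on the next result.

\begin{proposition}\label{p:win}
Let $N_n\to\infty$ and $0\le h<\infty$. Let $\mu_n$ be probabilities on
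$\ms X_L$ under which, almost surely, every $\pi(t)$ is the empirical
density of a configuration in $\Sigma_{N_n,K_{N_n}}$. Assume that
\begin{equation}\label{hyp}
\limsup_{n\to\infty}E_{\mu_n}[\Phi]\le h+\Lambda(\Phi)
\quad\text{for all bounded Borel }\Phi\ge0\,.
\end{equation}
Then $(\mu_n)$ is $C$-tight. Each limit point $\mu$ is concentrated on
$\ms Y_L$ and satisfies $E_\mu[B^F_L]\le h$.
\end{proposition}

We first collect the microscopic estimates, which are proved in the
Appendix. Fix $p'$ with $(d+2)/2<p'<p$ and, for $k\ge1$ and $t_i=iL/k$, let
\begin{equation*}
w_k(X)=\max_{0\le i<k}\;\sup_{t_i\le t\le t_{i+1}}\|J(t)-J(t_i)\|_{-p'}\,.
\end{equation*}
Let $\pi^\epsilon(t,x)=(2\epsilon)^{-d}\,\pi(t,x+[-\epsilon,\epsilon]^d)$,
and define $\Phi_{H,\epsilon}$ on all of $\ms X_L$ by replacing $\rho$ with
$\pi^\epsilon$ in \eqref{phi}. We denote by $\Ent$ the relative entropy of
laws on the time interval $[0,L]$.

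\begin{lemma}\label{l:micro}
For each $\lambda>0$ and each $H$ as above,
\begin{gather}
\label{m1}
\lim_{k\to\infty}\Lambda(\lambda w_k)=0\,,\\
\label{m2}
\limsup_{\epsilon\to0}\Lambda(\Phi_{H,\epsilon})\le0\,,\\
\label{m3}
\lim_{\epsilon\to0}\limsup_{N\to\infty}\max_{\eta\in\Sigma_N}
\Big|\frac1{N^d}\Ent(\bb P^F_\eta|\bb P^E_\eta)
-\frac14\,\bb E^F_\eta\iint\sigma(\pi_N^\epsilon)\,|F-E|^2\Big|=0\,.
\end{gather}
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{p:win}]
Apply \eqref{hyp} to $\lambda(w_k\wedge1)$, divide by $\lambda$, and let
$k\to\infty$ and then $\lambda\to\infty$. By \eqref{m1},
\begin{equation*}
\lim_{k\to\infty}\limsup_{n\to\infty}E_{\mu_n}[w_k\wedge1]=0\,.
\end{equation*}
The quantity $w_k$ controls the modulus of continuity of $J$ and, through
\eqref{ce}, that of $\pi$. If $w_k\le1$, then $J$ stays in the ball of
radius $k$ of $\mc H^d_{-p'}$, which is compact in $\mc H^d_{-p}$. Hence
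$(\mu_n)$ is $C$-tight. As there is at most one particle per site and
$K_N/N^d\to m$, each limit point $\mu$ is concentrated on $\ms Y_L$.

The function $\Phi=l\wedge\max_{i\le l}\Phi_{H_i,\epsilon}$ is bounded and
nonnegative. It is continuous at each point of $\ms Y_L$, by (S2) and
because there $\pi(t)$ does not charge the boundaries of cubes. Therefore
\eqref{hyp} yields
\begin{equation*}
E_\mu\Big[\,l\wedge\max_{i\le l}\Phi_{H_i,\epsilon}\Big]
\le h+\max_{i\le l}\Lambda(\Phi_{H_i,\epsilon})\,.
\end{equation*}
On $\ms Y_L$ we have $\Phi_{H,\epsilon}\to\Phi_H$ as $\epsilon\to0$. Let
$\epsilon\to0$, using \eqref{m2} and dominated convergence, and then
$l\to\infty$, using monotone convergence.
\end{proof}

It remains to identify $B^F_L$. This step is deterministic.

\begin{lemma}\label{l:action}
Let $X\in\ms Y_L$. Then $B^F_L(X)<\infty$ if and only if
$J(t)=\int_0^tj(s)\,ds$ with
$\iint\{\q(\rho,j)+\q(\rho,\nabla\rho)\}<\infty$. In this case
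\begin{equation}\label{BF}
B^F_L(X)=\frac14\iint\q\big(\rho\,,\,j+\nabla\rho-\sigma(\rho)F\big)\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $g$ be the distribution $\partial_tJ+\nabla\rho$, so that
\begin{equation*}
\Phi_H(X)=\<g-\sigma(\rho)F,H\>-\iint\sigma(\rho)|H|^2\,.
\end{equation*}
By the Riesz representation theorem in $L^2(\sigma(\rho)\,dt\,dx)$, the
supremum over $H$ is finite if and only if $g$ is a function with
$\iint\q(\rho,g)<\infty$, and it then equals
$\frac14\iint\q(\rho,g-\sigma(\rho)F)$. It is thus enough to show that
$\iint\q(\rho,g)<\infty$ implies $\iint\q(\rho,\nabla\rho)<\infty$. Indeed,
$j=g-\nabla\rho$ then has the required integrability, and
$J(t)=\int_0^tj(s)\,ds$ because $J$ is continuous and $J(0)=0$.

For $\tau>0$ let $\rho_\tau=e^{\tau\Delta}\rho$ and
$g_\tau=e^{\tau\Delta}g$. By \eqref{ce},
$\partial_t\rho_\tau=\Delta\rho_\tau-\nabla\cdot g_\tau$. The function
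$\rho_\tau$ is smooth in space and absolutely continuous in time. It is
bounded away from $0$ and $1$, since the heat kernel is positive and
$0<m<1$. Let $s(a)=a\log a+(1-a)\log(1-a)$, so that $-\log2\le s\le0$ and
$s''=1/\sigma$. Then
\begin{equation*}
\frac d{dt}\int s(\rho_\tau)\,dx
=\int\frac{(g_\tau-\nabla\rho_\tau)\cdot\nabla\rho_\tau}{\sigma(\rho_\tau)}
\,dx\le\frac12\int\big\{\q(\rho_\tau,g_\tau)
-\q(\rho_\tau,\nabla\rho_\tau)\big\}\,dx\,.
\end{equation*}
Integrating in time and applying Jensen's inequality to $\q$,
\begin{equation*}
\iint\q(\rho_\tau,\nabla\rho_\tau)\le2\log2+\iint\q(\rho,g)\,.
\end{equation*}
In particular $\nabla\rho\in L^2$, so that
$(\rho_\tau,\nabla\rho_\tau)\to(\rho,\nabla\rho)$ in $L^2$ as $\tau\to0$.
Fatou's lemma along a subsequence concludes the proof.
\end{proof}

Take $F=E$ and $L=1$. By the lemma, a path $X\in\ms S$ with $J(0)=0$ belongs
to $\Sac$ if and only if, for every $i\in\bb Z$, the restriction of
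$\theta_iX$ to $[0,1]$ lies in $\ms Y_1$ and has finite $B^E_1$. In this
case $A_1=B^E_1$. In particular, $A_1$ is a Borel function.

\section{Upper bound}

We first study the mean of the empirical process under a conditioning which
is not too unlikely.

\begin{proposition}\label{p:mean}
Let $N_n,T_n\to\infty$, $\eta_n\in\Sigma_{N_n,K_{N_n}}$, and write
$\mf R_n=\mf R_{T_n,N_n}$. Let $\Omega_n$ be events of positive probability
such that
\begin{equation*}
\limsup_{n\to\infty}\frac{-1}{T_nN_n^d}\log\bb P^E_{\eta_n}[\Omega_n]
\le h<\infty\,.
\end{equation*}
Set $\bb Q_n=\bb P^E_{\eta_n}[\,\cdot\,|\,\Omega_n]$ and
$\bar P_n=E_{\bb Q_n}[\mf R_n]\in\Pst$. Then $(\bar P_n)$ is $C$-tight, and
each limit point $\bar P$ belongs to $\Pst$ and satisfies
$I_m(\bar P)\le h$.
\end{proposition}

\begin{proof}
We check \eqref{hyp}, with $L=1$ and $F=E$, for the restrictions of
$\bar P_n$ to $[0,1]$. Drop the index $n$ from $N$ and $T$, fix a bounded
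Borel $\Phi\ge0$ on $\ms X_1$, and let $k=\lfloor T\rfloor-1$ and
\begin{equation*}
Y_s=\sum_{i=0}^{k-1}\Phi(\theta_{s+i}X_N)\,,\qquad 0\le s<1\,.
\end{equation*}
Since $X_N^T=X_N$ on $[0,T)$, we have
$T\,E_{\mf R_n}[\Phi]\le\int_0^1Y_s\,ds+2\|\Phi\|_\infty$. By Jensen's
inequality and the Markov property,
\begin{align*}
N^dE_{\bb Q_n}[Y_s]&\le\log E_{\bb Q_n}\big[e^{N^dY_s}\big]
\le-\log\bb P^E_{\eta_n}[\Omega_n]+\log\bb E^E_{\eta_n}\big[e^{N^dY_s}\big]\\
&\le-\log\bb P^E_{\eta_n}[\Omega_n]
+k\log\max_\eta\bb E^E_\eta\big[e^{N^d\Phi(X_N)}\big]\,.
\end{align*}
The last logarithm is nonnegative and $k\le T$. Integrating in $s$ and
dividing by $TN^d$, we obtain \eqref{hyp}.

By Proposition~\ref{p:win}, the restrictions to $[0,1]$ are $C$-tight. By
stationarity, the conditions in (S3) then hold on every bounded interval, so
that $(\bar P_n)$ is $C$-tight. The maps $\theta_t$ and the restriction to
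$[0,1]$ are continuous at continuous paths. Hence a limit point $\bar P$ is
stationary, its restriction is concentrated on $\ms Y_1$, and
$E_{\bar P}[B^E_1]\le h$. By stationarity and the remark which ends
Section~\ref{s:win}, $\bar P(\Sac)=1$ and
$I_m(\bar P)=E_{\bar P}[B^E_1]\le h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}. Upper bound]
Let $-h$ be the left-hand side of \eqref{ub}; we may assume that $h<\infty$.
Choose $N_n,T_n\to\infty$ and $\eta_n$ along which it is attained, and apply
Proposition~\ref{p:mean} with $\Omega_n=\{\mf R_n\in\ms F\}$.

Let $\Pi_n$ be the law of $\mf R_n$ under $\bb Q_n$, regarded as a measure
on the space of all probabilities on $\ms S$. The sequence $(\Pi_n)$ is
tight. Indeed, take compact sets $\ms K_l$ with
$\sup_n\bar P_n(\ms K_l^c)\le4^{-l}$. The set of all $P$ such that
$P(\ms K_l^c)\le2^{-l}$ for every $l>l_0$ is compact and, by Markov's
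inequality, has $\Pi_n$-measure at least $1-2^{-l_0}$.

Along a subsequence, $\Pi_n\to\Pi$ and $\bar P_n\to\bar P=\int P\,\Pi(dP)$.
Then $\Pi$-almost every $P$ is a limit of elements of $\ms F$ and, like
$\bar P$, is concentrated on continuous paths. Such a $P$ is stationary,
and therefore belongs to $\ms F$. Thus
\begin{equation*}
\inf_{\ms F}I_m\le\int E_P[A_1]\;\Pi(dP)=E_{\bar P}[A_1]\le h\,.\qedhere
\end{equation*}
\end{proof}

\section{Lower bound}

Given $c>0$, call a path in $\Sac$ \emph{$c$-regular} if $\rho$ and $j$ are
smooth and $c\le\rho\le1-c$. For $L>2$ and two paths $X=(\pi,J)$,
$X'=(\pi',J')$, let
\begin{equation*}
D_L(X',X)=\sup_{s,t\in[2,L]}
\big|\big(\pi'(t),J'(t)-J'(s)\big)-\big(\pi(t),J(t)-J(s)\big)\big|\,.
\end{equation*}
The next result states that, whatever the initial configuration, the system
can join a regular path in two units of time and then follow it.

\begin{proposition}\label{p:tube}
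For each $c>0$ there is a constant $C_c$, depending only on $c,m,d,E$, such
that for all $c$-regular paths $X$, all $L>2$ and all $\delta>0$,
\begin{equation*}
\liminf_{N\to\infty}\min_{\eta\in\Sigma_{N,K_N}}\frac1{N^d}
\log\bb P^E_\eta\big[D_L(X_N,X)<\delta\big]\ge-a_L(X)\,,
\end{equation*}
where $a_L(X)=A_L(X)+C_c\,[1+A_2(X)]$.
\end{proposition}

\begin{proof}
Let $\eta^N$ attain the minimum. Pass to a subsequence along which the lower
limit is attained and the empirical density of $\eta^N$ converges. The limit
has mass $m$ and a density $0\le\rho_0\le1$.

\smallskip\noindent\emph{The driving field.}
Fix a smooth function $\chi\colon\bb R\to[0,1]$, equal to $1$ on
$(-\infty,1]$ and to $0$ on $[2,\infty)$. Let $v(t)=e^{t\Delta}\rho_0$ and,
with $\rho$, $j$, $g$ associated to $X$, set
\begin{equation*}
u=\chi v+(1-\chi)\rho\,,\qquad
F=\frac{(1-\chi)\,g+\chi'\,\nabla(-\Delta)^{-1}(v-\rho)}{\sigma(u)}\,,
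\end{equation*}
where $F=0$ for $t\le1$. Note that $v-\rho$ has mean zero. For $t\ge1$ the
heat kernel is bounded below by a positive constant, so that $\sigma(u)$ is
bounded below by a positive constant depending only on $c,m,d$. Hence $F$ is
smooth on $[0,L]\times\bb T^d$. As $\partial_t\rho=\Delta\rho-\nabla\cdot g$,
\begin{equation}\label{pde}
\partial_tu=\Delta u-\nabla\cdot[\sigma(u)F]\,,\qquad u(0)=\rho_0\,.
\end{equation}
For $t\ge2$ we have $u=\rho$ and $-\nabla u+\sigma(u)F=j$.

Since $\|\nabla(-\Delta)^{-1}(v-\rho)\|_{L^2}\le1$, the integral of
$\sigma(u)|F-E|^2$ over $[0,2]\times\bb T^d$ is at most a constant times
$1+\int_0^2dt\int dx\,|g|^2$. On $[2,L]$ the function
$\frac14\sigma(u)|F-E|^2$ is the integrand of $A_L(X)$. By \eqref{gb}, for
a suitable $C_c$,
\begin{equation}\label{cost}
\frac14\iint\sigma(u)\,|F-E|^2\le a_L(X)\,.
\end{equation}

\smallskip\noindent\emph{Law of large numbers.}
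By Jensen's inequality, the laws of $X_N$ under $\bb P^F_{\eta^N}$ satisfy
\eqref{hyp} with $h=0$. They are therefore $C$-tight, and their limit points
are concentrated on paths in $\ms Y_L$ with initial density $\rho_0$ and
$B^F_L=0$. Let $\tilde u$ be the density of such a path. By \eqref{BF}, its
current is $-\nabla\tilde u+\sigma(\tilde u)F$, so that $\tilde u$ is a weak
solution of \eqref{pde}.

The difference $z=\tilde u-u$ solves $\partial_tz=\Delta z-\nabla\cdot b$,
$z(0)=0$, where $|b|\le\|F\|_\infty|z|$. Its Fourier coefficients satisfy
\begin{equation*}
\frac d{dt}|\hat z_n|^2\le-8\pi^2|n|^2|\hat z_n|^2
+4\pi|n|\,|\hat b_n|\,|\hat z_n|\le\frac12|\hat b_n|^2\,.
\end{equation*}
Hence
$\|z(t)\|^2_{L^2}\le\frac12\|F\|_\infty^2\int_0^t\|z(s)\|^2_{L^2}\,ds$, and
$z=0$ by Gronwall's lemma. Thus, under $\bb P^F_{\eta^N}$, the path $X_N$
converges in probability, uniformly on $[0,L]$, to the path with density $u$
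and current $-\nabla u+\sigma(u)F$. In particular, the event
$\Omega=\{D_L(X_N,X)<\delta\}$ satisfies $\bb P^F_{\eta^N}[\Omega]\to1$.

\smallskip\noindent\emph{Entropy.}
By this convergence and \eqref{m3},
$N^{-d}\Ent(\bb P^F_{\eta^N}|\bb P^E_{\eta^N})$ tends to the left-hand side
of \eqref{cost}. The statement follows from the entropy inequality
\cite[Prop.~A1.8.2]{kl},
\begin{equation*}
-\,\bb P^F_{\eta^N}[\Omega]\,\log\bb P^E_{\eta^N}[\Omega]
\le\Ent(\bb P^F_{\eta^N}|\bb P^E_{\eta^N})+\log2\,.\qedhere
\end{equation*}
\end{proof}

\begin{lemma}\label{l:smooth}
Let $P\in\Pst$ with $I_m(P)<\infty$. There are $P_\epsilon\in\Pst$, each
concentrated on $c_\epsilon$-regular paths for some $c_\epsilon>0$, such
that $P_\epsilon\to P$ and $\limsup I_m(P_\epsilon)\le I_m(P)$ as
$\epsilon\to0$.
\end{lemma}

\begin{proof}
Let $\phi_\epsilon$, $0<\epsilon<1/2$, be a smooth space-time mollifier
supported in $[-\epsilon,\epsilon]^{d+1}$. For $X\in\Sac$, let $X_\epsilon$
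be the path with density and current
\begin{equation*}
\rho_\epsilon=(1-\epsilon)\,\rho*\phi_\epsilon+\epsilon m\,,\qquad
j_\epsilon=(1-\epsilon)\,j*\phi_\epsilon\,.
\end{equation*}
It is $c_\epsilon$-regular with $c_\epsilon=\epsilon\min\{m,1-m\}$. The map
$X\mapsto X_\epsilon$ commutes with translations. Since $\pi$ is continuous
and $j\in L^2_{\rm loc}$, $X_\epsilon\to X$ locally uniformly. Hence the law
$P_\epsilon$ of $X_\epsilon$ under $P$ is stationary and converges to $P$.

The integrand of the action equals
\begin{equation*}
\tfrac14\,\q(\rho,g)-\tfrac12\,E\cdot g+\tfrac14\,\sigma(\rho)|E|^2\,.
\end{equation*}
Since $(\rho_\epsilon,g_\epsilon)=(1-\epsilon)(\rho,g)*\phi_\epsilon
+\epsilon(m,0)$, Jensen's inequality gives
$\q(\rho_\epsilon,g_\epsilon)\le\q(\rho,g)*\phi_\epsilon$. The other two
terms converge in $L^1_{\rm loc}$. Thus
$\limsup_\epsilon A_1(X_\epsilon)\le A_1(X)$. Moreover,
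\begin{equation*}
A_1(X_\epsilon)\le\|E\|_\infty^2+\int_{-1}^2\!dt\int\!dx\;\q(\rho,g)\,,
\end{equation*}
and the right-hand side is $P$-integrable by \eqref{gb} and stationarity.
Fatou's lemma concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}. Lower bound]
By Lemma~\ref{l:smooth}, it suffices to bound the left-hand side of
\eqref{lb} from below by $-I_m(P)$ when $P\in\ms G$ has finite rate and is
concentrated on $c$-regular paths for some $c>0$. Let $\delta\in(0,1)$ be so
small that $\ms G$ contains all stationary laws at distance less than
$5\delta$ from $P$. Take $r$ as in (S1), and an integer $L$ such that
\begin{equation*}
2r+2\le\delta L\,,\qquad C_c\,[1+2I_m(P)]\le\delta L\,.
\end{equation*}
Then $E_P[a_L]\le L\,[I_m(P)+\delta]$.

Under $P$, the random measure $L^{-1}\int_0^L\delta_{\theta_tX}\,dt$ has
mean $P$. Apply the strong law of large numbers to independent samples from
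$P$, for $a_L$ and for a countable convergence determining family of test
functions. We obtain $c$-regular paths $X^0,\dots,X^{k-1}$ such that
\begin{equation}\label{sample}
\mathsf D(\tilde P,P)<\delta\,,\qquad
\frac1k\sum_{i=0}^{k-1}a_L(X^i)<L\,[I_m(P)+2\delta]\,,
\end{equation}
where
\begin{equation*}
\tilde P=\frac1{kL}\sum_{i=0}^{k-1}\int_0^L\delta_{\theta_tX^i}\,dt\,.
\end{equation*}
Extend the list by $X^{i+k}=X^i$. For $T\ge kL/\delta$, let $n$ be the
largest multiple of $k$ with $nL\le T$, and consider the event
\begin{equation*}
\Omega=\bigcap_{i=0}^{n-1}\big\{D_L(\theta_{iL}X_N,X^i)<\delta\big\}\,.
\end{equation*}
Apply the Markov property at the times $iL$, and Proposition~\ref{p:tube} to
each of the $k$ paths. In view of \eqref{sample}, there is $N_0$,
independent of $T$, such that for $N\ge N_0$ and $\eta\in\Sigma_{N,K_N}$
\begin{equation}\label{prod}
\bb P^E_\eta[\Omega]\ge\prod_{i=0}^{n-1}\min_{\zeta\in\Sigma_{N,K_N}}
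\bb P^E_\zeta\big[D_L(X_N,X^i)<\delta\big]
\ge e^{-TN^d[I_m(P)+2\delta]}\,.
\end{equation}

On $\Omega$, property (S1) gives
$\mathsf d(\theta_{iL+t}X^T_N,\theta_tX^i)\le2\delta$ for $0\le i<n$ and
$2+r\le t<L-r$. The other values of $t$ form a fraction at most $\delta$ of
$[0,L]$, and $\mathsf d\le1$. Hence
$(nL)^{-1}\int_0^{nL}\delta_{\theta_tX_N^T}\,dt$ is within distance
$3\delta$ of $\tilde P$. It is also within distance $kL/T\le\delta$ of
$\mf R_{T,N}$. Thus $\mathsf D(\mf R_{T,N},P)<5\delta$, and
$\Omega\subset\{\mf R_{T,N}\in\ms G\}$. Since $\delta$ is arbitrarily small,
\eqref{prod} yields \eqref{lb}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}. The rate function]
The functional $I_m$ is affine because it is an integral. Let $P_n\in\Pst$
satisfy $I_m(P_n)\le h<\infty$. By \eqref{lb}, there are $N_n,T_n\ge n$ and
$\eta_n\in\Sigma_{N_n,K_{N_n}}$ such that the event
$\Omega_n=\{\mathsf D(\mf R_{T_n,N_n},P_n)<1/n\}$ has
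$\bb P^E_{\eta_n}$-probability at least $\exp\{-T_nN_n^d(h+1/n)\}$. The
measures $\bar P_n$ of Proposition~\ref{p:mean} satisfy
$\mathsf D(\bar P_n,P_n)\le1/n$, since $\mathsf D$ is convex. By that
proposition, a subsequence of $(P_n)$ converges to some $\bar P\in\Pst$ with
$I_m(\bar P)\le h$. Hence $\{I_m\le h\}$ is compact.
\end{proof}

\appendix

\section{Dynamical bounds}

We prove here Lemma~\ref{l:micro}.

\subsection*{Exponential martingales}
For $F,H\in C^1([0,L]\times\bb T^d;\bb R^d)$, Girsanov's formula for Markov
chains \cite[App.~1]{kl} states that the density of $\bb P^{F+2H}_\eta$ with
respect to $\bb P^F_\eta$ on $[0,t]$ is the mean one martingale
\begin{equation*}
M^H_t=\exp\Big\{N^d\int_0^t\<dJ_N(s),H(s)\>
-N^d\int_0^t\Gamma^H_N(s,\eta(s))\,ds\Big\}\,,
\end{equation*}
where
$\Gamma^H_N=N^{-d}\sum_{(x,y)\in\bb B_N}c^F_{x,y}\,(e^{H_N(x,y)}-1)$.

For a continuous field $G=(G_1,\dots,G_d)$ let
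\begin{equation*}
Q_N(G)=\frac1{N^d}\sum_{x\in\bb T^d_N}\sum_{i=1}^d
\frac12\,(\eta_x-\eta_{x+\mf e_i})^2\,G_i(x)\,,
\end{equation*}
and write $H\circ H'$ for the componentwise product of two fields. The two
orientations of a bond contribute to $N^{d-2}\,\Gamma^H_N$ the amount
\begin{equation*}
(\eta_x-\eta_y)\,H_N+\tfrac12(\eta_x-\eta_y)^2\,H_N(F_N+H_N)+O(N^{-3})\,,
\end{equation*}
where $F_N$ and $H_N$ are evaluated at $(x,y)$. A summation by parts yields,
uniformly in $t$ and $\eta$,
\begin{equation}\label{gam}
\Gamma^H_N=\<\pi_N,\nabla\cdot H\>+Q_N\big(H\circ(F+H)\big)+o(1)\,.
\end{equation}
It also shows that $|\Gamma_N^H|\le C$ for all $N$, where $C$ depends only
on $d$ and on bounds for $|F|$, $|H|$, $|\nabla H|$. With a constant of the
same kind, $(M^H_t)^2\le e^{CtN^d}M^{2H}_t$, whence
\begin{equation}\label{l2}
\bb E^F_\eta\big[(M^H_t)^2\big]\le e^{CtN^d}\,.
\end{equation}

\begin{proof}[Proof of \eqref{m1}]
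Let $(f_l)$ be the real trigonometric orthonormal basis of
$L^2(\bb T^d;\bb R^d)$, with $(1-\Delta)f_l=\gamma_lf_l$. Since $p'-1>d/2$,
the sum $Z=\sum_l\gamma_l^{1-p'}$ is finite. Set
$\alpha_l=\gamma_l^{1-p'}/Z$ and $G^l=(Z/\gamma_l)^{1/2}f_l$. The fields
$G^l$ are bounded in $C^1$ uniformly in $l$, and
\begin{equation*}
\sum_l\alpha_l=1\,,\qquad \|J\|^2_{-p'}=\sum_l\alpha_l\,\<J,G^l\>^2\,.
\end{equation*}
The function $a\mapsto\cosh\sqrt a$ is convex on $\bb R_+$, as its Taylor
coefficients are positive. Therefore
\begin{equation*}
e^{\lambda N^d\|J\|_{-p'}}\le2\cosh\big(\lambda N^d\|J\|_{-p'}\big)
\le\sum_l\alpha_l\sum_\pm e^{\pm\lambda N^d\<J,G^l\>}\,.
\end{equation*}
For $H=\pm\lambda G^l/2$ we have
$e^{2N^d\<J_N(t),H\>}\le e^{CtN^d}(M^H_t)^2$. By Doob's $L^2$ inequality and
\eqref{l2},
\begin{equation*}
\bb E^F_\eta\Big[\sup_{0\le t\le L/k}e^{\lambda N^d\|J_N(t)\|_{-p'}}\Big]
\le8\,e^{C_\lambda N^dL/k}\,,
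\end{equation*}
where $C_\lambda$ depends only on $\lambda$, $d$, $p'$ and $\|F\|_\infty$.
By the Markov property, the same bound holds for the increments on each
interval $[t_i,t_{i+1}]$. Summing over $i$, we get
$0\le\Lambda(\lambda w_k)\le C_\lambda L/k$.
\end{proof}

\subsection*{Local equilibrium}
We use the super-exponential estimate of Kipnis, Olla and Varadhan
\cite{kov}, in the form given in \cite[Thm.~10.3.1]{kl}. Let $\nu_a$ be the
Bernoulli product measure of density $a$, let $\tau_x$ be the lattice shift,
and let $\bar\eta^\epsilon_x$ be the average of $\eta$ over the sites of the
cube $x+[-\epsilon,\epsilon]^d$.

\begin{theorem}[Kipnis, Olla, Varadhan]\label{t:kov}
Let $\Psi$ be a cylinder function, $\tilde\Psi(a)=E_{\nu_a}[\Psi]$, and
$G\in C([0,L]\times\bb T^d)$. For each $\delta>0$, the symmetric exclusion
process started from $\nu_{1/2}$ satisfies
\begin{multline*}
\lim_{\epsilon\to0}\limsup_{N\to\infty}\frac1{N^d}\log\bb P^0_{\nu_{1/2}}
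\Big[\,\Big|\int_0^L\frac1{N^d}\sum_{x}G(t,x)\\
\times\big\{\Psi(\tau_x\eta(t))-\tilde\Psi(\bar\eta^\epsilon_x(t))\big\}\,dt
\Big|>\delta\Big]=-\infty\,.
\end{multline*}
\end{theorem}

For a continuous field $G$ on $[0,L]\times\bb T^d$ let
\begin{equation*}
V^G_{N,\epsilon}=\int_0^LQ_N(G)\,dt
-\iint\sigma(\pi_N^\epsilon)\sum_{i=1}^dG_i\,.
\end{equation*}
We claim that, for every $C^1$ field $F$,
\begin{equation}\label{le}
\lim_{\epsilon\to0}\limsup_{N\to\infty}\frac1{N^d}\log\max_\eta
\bb E^F_\eta\big[e^{N^d|V^G_{N,\epsilon}|}\big]=0\,.
\end{equation}

Apply Theorem~\ref{t:kov} to $\Psi=\frac12(\eta_0-\eta_{\mf e_i})^2$, for
which $\tilde\Psi=\sigma$. For fixed $\epsilon$, the error made by replacing
$\bar\eta^\epsilon$ with $\pi_N^\epsilon$, and the sum over $x$ with an
integral, vanishes uniformly as $N\to\infty$. Hence the conclusion of the
theorem holds for the event $\Omega=\{|V^G_{N,\epsilon}|>\delta\}$. By the
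Cauchy-Schwarz inequality, by \eqref{l2} with $(0,F/2)$ in place of $(F,H)$,
and since $\nu_{1/2}(\eta)=2^{-N^d}$,
\begin{equation*}
\bb P^F_\eta[\Omega]^2\le e^{CLN^d}\,\bb P^0_\eta[\Omega]
\le e^{CLN^d}\,2^{N^d}\,\bb P^0_{\nu_{1/2}}[\Omega]\,.
\end{equation*}
For $N\ge1/\epsilon$, $|V^G_{N,\epsilon}|$ is bounded by a constant $C'$
independent of $N$ and $\epsilon$. The expectation in \eqref{le} is then at
most $e^{\delta N^d}+e^{C'N^d}\,\bb P^F_\eta[\Omega]$. As $\delta$ is
arbitrary, the claim follows.

\begin{proof}[Proof of \eqref{m2}]
Let $G=H\circ(F+H)$. By an integration by parts in time and \eqref{gam},
\begin{equation*}
\Phi_{H,\epsilon}(X_N)=N^{-d}\log M^H_L+V^G_{N,\epsilon}+o(1)\,,
\end{equation*}
uniformly over trajectories. Therefore
\begin{equation*}
\bb E^F_\eta\big[e^{N^d\Phi_{H,\epsilon}(X_N)}\big]
=e^{o(N^d)}\,\bb E^{F+2H}_\eta\big[e^{N^dV^G_{N,\epsilon}}\big]\,,
\end{equation*}
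and it remains to apply \eqref{le} to the field $F+2H$.
\end{proof}

\begin{proof}[Proof of \eqref{m3}]
Let $H=(F-E)/2$. By Girsanov's formula and a Taylor expansion, uniformly in
$\eta$,
\begin{align*}
\frac1{N^d}\Ent(\bb P^F_\eta|\bb P^E_\eta)
&=\bb E^F_\eta\int_0^L\frac1{N^d}\sum_{(x,y)\in\bb B_N}
c^F_{x,y}\,\big(H_N-1+e^{-H_N}\big)\,dt\\
&=\bb E^F_\eta\int_0^LQ_N(H\circ H)\,dt+o(1)\,.
\end{align*}
The last expectation differs from
$\bb E^F_\eta\iint\sigma(\pi^\epsilon_N)|H|^2$ by at most
$\bb E^F_\eta|V^{H\circ H}_{N,\epsilon}|$. By Jensen's inequality and
\eqref{le}, this quantity vanishes, uniformly in $\eta$, as $N\to\infty$ and
then $\epsilon\to0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bdgjl} L. Bertini, A. De Sole, D. Gabrielli, G. Jona-Lasinio,
C. Landim: Large deviations of the empirical current in interacting particle
systems. Theory Probab. Appl. {\bf 51}, 2--27 (2007).

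\bibitem{mft} L. Bertini, A. De Sole, D. Gabrielli, G. Jona-Lasinio,
C. Landim: Macroscopic fluctuation theory. Rev. Modern Phys. {\bf 87},
593--636 (2015).

\bibitem{bgl} L. Bertini, D. Gabrielli, C. Landim: Concurrent
Donsker-Varadhan and hydrodynamical large deviations. Ann. Probab. {\bf 51},
1298--1341 (2023). arXiv:2111.05892.

\bibitem{bgl2} L. Bertini, D. Gabrielli, C. Landim: Large deviations for
diffusions: Donsker-Varadhan meet Freidlin-Wentzell. arXiv:2211.02593.

\bibitem{blm} L. Bertini, C. Landim, M. Mourragui: Dynamical large
deviations for the boundary driven weakly asymmetric exclusion process. Ann.
Probab. {\bf 37}, 2357--2403 (2009).

\bibitem{bd} T. Bodineau, B. Derrida: Distribution of current in
nonequilibrium diffusive systems and phase transitions. Phys. Rev. E
{\bf 72}, 066110 (2005).

\bibitem{bc} A. Budhiraja, S. Cerrai: Large deviations for long-time
occupation measures of stochastic evolution equations with small,
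asymptotically rough noise. arXiv:2607.17255.

\bibitem{bz} A. Budhiraja, P. Zoubouloglou: Large deviations for small noise
diffusions over long time. arXiv:2207.07282.

\bibitem{dv} M. D. Donsker, S. R. S. Varadhan: Asymptotic evaluation of
certain Markov process expectations for large time. IV. Comm. Pure Appl.
Math. {\bf 36}, 183--212 (1983).

\bibitem{du} R. M. Dudley: \emph{Real analysis and probability}. Cambridge
University Press, 2002.

\bibitem{de} P. Dupuis, R. S. Ellis: \emph{A weak convergence approach to
the theory of large deviations}. Wiley, 1997.

\bibitem{ek} S. N. Ethier, T. G. Kurtz: \emph{Markov processes:
characterization and convergence}. Wiley, 1986.

\bibitem{fg} B. Fehrman, B. Gess: Non-equilibrium large deviations and
parabolic-hyperbolic PDE with irregular drift. Invent. Math. {\bf 234},
573--636 (2023).

\bibitem{kl} C. Kipnis, C. Landim: \emph{Scaling limits of interacting
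particle systems}. Springer, 1999.

\bibitem{kov} C. Kipnis, S. Olla, S. R. S. Varadhan: Hydrodynamics and large
deviation for simple exclusion processes. Comm. Pure Appl. Math. {\bf 42},
115--137 (1989).

\bibitem{mar} M. Mariani: A $\Gamma$-convergence approach to large
deviations. Ann. Sc. Norm. Super. Pisa Cl. Sci. {\bf 18}, 951--976 (2018).

\bibitem{pin} I. Pinelis: Optimum bounds for the distributions of
martingales in Banach spaces. Ann. Probab. {\bf 22}, 1679--1706 (1994).

\bibitem{wh} W. Whitt: Some useful functions for functional limit theorems.
Math. Oper. Res. {\bf 5}, 67--85 (1980).

\end{thebibliography}

\end{document}
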